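\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\Lambda_{\mathrm{alg}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

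\title{Moduli spaces on Kuznetsov components for arbitrary stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Bridgeland moduli spaces on a twisted K3 surface, or on the Kuznetsov component of a cubic fourfold, are irreducible symplectic varieties, with no genericity assumption on the stability condition. If the Mukai vector $v$ has positive square and a stable object of class $v$ exists, the moduli space is irreducible symplectic with exactly one exception: $v^2=2$, and sixteen pairwise orthogonal stable spherical objects of the same phase are orthogonal to $v$ and have total class divisible by two. We also compute the second integral cohomology. Outside the OG10 case we compute the class group, and we classify the locally trivial deformation types with $b_2\ge4$. For generic stability conditions these statements reduce to the theorems of Sacc\`a and Perego--Rapagnetta.
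\end{abstract}

\maketitle

\section*{Introduction}

A projective symplectic variety is called \emph{irreducible symplectic} if, on each of its quasi-\'etale covers, the symplectic form generates the algebra of reflexive forms. These varieties are the symplectic factors in the singular Beauville--Bogomolov decomposition \cite{HP}, and moduli theory is a principal source of them. Perego and Rapagnetta \cite{PR1,PR2} proved that moduli spaces of sheaves on a K3 surface, for a generic polarization and a Mukai vector of positive square, are irreducible symplectic. They also found their deformation classes and their second cohomology.

Sacc\`a \cite{Sac} extended these results to the Bridgeland moduli spaces $M_v(\sigma)$ of a category $\mc D$ which is either the derived category of a twisted K3 surface or the Kuznetsov component of a smooth cubic fourfold. Let $v=mv_0$, with $v_0$ primitive, $v_0^2>0$ and $m\ge2$. Suppose that $v$ is not of OG10 type, that is, $(m,v_0^2)\ne(2,2)$. Her theorem says that, \emph{if $\sigma$ is $v$-generic}, then $M_v(\sigma)$ is a projective irreducible symplectic variety with factorial terminal singularities. Its second cohomology is $v^\perp$, and its deformation class is determined by $(m,v_0^2)$. She points out that genericity cannot simply be dropped, since symmetric powers of a K3 surface occur on walls \cite[Rem.~6.2]{Sac}.

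Much less is known when $\sigma$ is not generic. Bayer and Macr\`i \cite{BM2} described the general point of a wall for primitive $v$, and Meachan and Zhang \cite{MZ} did so in the OG10 case. Arbarello and Sacc\`a \cite{AS} identified the local structure with that of a quiver variety, and proved normality and irreducibility away from totally semistable walls. Projectivity has recently been studied in much greater generality in \cite{MY}. None of this decides whether $M_v(\sigma)$ is irreducible symplectic, because contracting divisors creates new quasi-\'etale covers.

The purpose of this paper is to remove the genericity assumption. Let $\Lambda$ be the Mukai lattice of $\mc D$ and let $\sigma\in\Stab^\dagger(\mc D)$ be arbitrary. In the following three theorems we assume that $v^2>0$ and that some $\sigma$-stable object has class $v$, and we write $X=M_v(\sigma)$. Let $H\subset\Lambda$ be the smallest primitive sublattice containing the classes of all stable factors of the objects parametrized by $X$. The lattice $N=H\cap v^\perp$ is negative definite. Put
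\[
R=\{s\in N: s^2=-2\},\qquad
\Delta=R\cup\{v-\tfrac{v^2}{2}w:\ w\in H,\ w^2=0,\ (v,w)=2\}.
\]
An \emph{even sixteen} is a set of sixteen pairwise orthogonal simple roots of the root system $R$ whose sum lies in $2\Lambda$. Its existence does not depend on the choice of simple roots. One choice is given by the classes of the stable spherical objects which have the same phase as $v$ and are orthogonal to $v$.

\begin{mainthm}\label{A}
The space $X$ is a projective symplectic variety, on which the Bayer--Macr\`i class $\ell_\sigma$ is ample. It fails to be an irreducible symplectic variety if and only if $v^2=2$ and $R$ contains an even sixteen. In that case $X$ has a quasi-\'etale cover which is an abelian fourfold if $R=20A_1$, and the square of an irreducible symplectic surface otherwise. Both possibilities occur.
\end{mainthm}

\begin{mainthm}\label{B}
The Mukai morphism is an isomorphism $H^\perp\cong H^2(X,\Z)$. Suppose that $v$ is not of OG10 type. Then $X$ is terminal if and only if $\Delta=\emptyset$, and
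\[
\Pic(X)\cong H^\perp\cap\La,\qquad \Cl(X)\cong (v^\perp\cap\La)/\Z\Delta .
\]
In particular $X$ is $\Q$-factorial if and only if $\Delta$ spans $N_\Q$, and it is factorial if and only if $v^\perp\cap\La=\Z\Delta\oplus(H^\perp\cap\La)$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $X'$ be a second such moduli space, with invariants $(\Lambda',H',v')$, and suppose that neither $v$ nor $v'$ is of OG10 type. If $X$ and $X'$ are equivalent under locally trivial deformation, then there is an isometry $\Lambda\to\Lambda'$ taking $v$ to $v'$ and $H$ to $H'$. The converse holds if $b_2(X)\ge4$.
\end{mainthm}

For generic $\sigma$ we have $H=\Z v_0$, and we recover the results of \cite{Sac}, which are used in the proofs. The existence of a stable object is not a real restriction. Every other nonempty moduli space is a point, a symmetric power of a surface, or isomorphic to one of the spaces above (Proposition~\ref{reduction}). So Theorem~\ref{A} decides the question for every $v$ and $\sigma$ (Corollary~\ref{all}). We do not prove the converse in Theorem~\ref{C} for the one remaining value $b_2(X)=3$.

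The exceptional fourfolds have antecedents. Quotients of the square of a K3 surface with a resolution of $K3^{[2]}$ type go back to Fujiki \cite{Fuj}; see also \cite[\S2]{FF}. A quotient of an abelian fourfold with such a resolution is studied in \cite{DGKKW}. Even sets of sixteen curves characterize Kummer surfaces \cite{Nik}, and the analogue of Theorem~\ref{A} for singular K3 surfaces is treated in \cite{GPP}. For primitive $v$, Theorems~\ref{B} and~\ref{C} are close to the results of \cite{BM2} and of Bakker--Lehn \cite{BL1}.

Section~\ref{background} collects the results that we use. Section~\ref{stable} characterizes the classes of stable objects and proves ampleness. It is a global counterpart of Crawley-Boevey's results on quivers \cite{CB1,CB2}. In Section~\ref{codimtwo} we list the singular strata of codimension two and compute their degrees. In Section~\ref{isv} we prove Theorem~\ref{A}. In dimension at least six these degrees turn out to be too small for $X$ to be covered by a product or by a torus, while in dimension four we apply Riemann--Roch to double covers. Theorem~\ref{B} is proved in Section~\ref{cohomology}. Section~\ref{deformation} contains the proof of Theorem~\ref{C} and the examples.

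\section{Notation, background, and the results used}\label{background}

\subsection{Stability conditions}
We work over $\mathbb C$, and refer to \cite[\S1]{Sac} and \cite{BLMNPS} for the foundations. The lattice $\Lambda$ is even and unimodular of signature $(4,20)$. Its algebraic part $\La$ has signature $(2,\rho)$, with $\rho\le20$. The central charge of $\sigma\in\Stab^\dagger(\mc D)$ is $Z=(\Omega,-)$, where $\Re\Omega$ and $\Im\Omega$ span a positive plane, and $Z$ does not vanish on any class of square $-2$.

We fix a phase, and rotate $Z$ so that it is real and positive on the objects of that phase. All semistable objects will have this phase. Set
\[
H_\sigma=\{a\in\La: Z(a)\in\R\}.
\]
This lattice lies in the hyperbolic space $(\Im\Omega)^\perp$, so the Hodge index theorem applies to it. In particular, if $a,b\in H_\sigma$ have nonnegative square and positive central charge, then $(a,b)\ge\sqrt{a^2b^2}$, with equality only if they are proportional.

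A class is \emph{effective}, respectively \emph{stable}, if it is the class of a nonzero semistable, respectively stable, object. It is \emph{spherical} if its square is $-2$. It is \emph{nef} if it is effective and pairs nonnegatively with every effective class. If $A\not\cong B$ are stable objects of classes $a$ and $b$, Serre duality gives
\begin{equation}\label{ext}
(a,b)=\ext^1(A,B)\ge0,\qquad a^2+2=\ext^1(A,A)\ge0 .
\end{equation}
Thus a stable spherical object is determined by its class, and all other stable classes are nef. An effective class is nef as soon as it pairs nonnegatively with the stable spherical classes.

The stack $\Mf_v(\sigma)$ of semistable objects has a proper good moduli space $M_v(\sigma)$, whose points are the polystable objects. We give it the reduced structure, and we write $M_v$ when $\sigma$ is understood. For $\tau$ close to $\sigma$ there is a morphism
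\[
f:M_v(\tau)\longrightarrow M_v(\sigma),
\]
which is an isomorphism over the stable locus $M_v^s(\sigma)$.

A class $x\in v^\perp$ defines a topological determinant line bundle $\theta(x)$ on $\Mf_v(\sigma)$, which is algebraic if $x\in\La$. The construction is additive with respect to direct sums of objects. Let $F=\bigoplus F_i^{\oplus m_i}$ be polystable, with distinct stable factors $F_i$ of classes $v_i$. Then $\Aut(F)=\prod GL(m_i)$ acts on the fiber of $\theta(x)$ through $\prod\det^{(x,v_i)}$, up to an overall sign in the exponents. The Bayer--Macr\`i class is $\ell_\sigma=\theta(a_\sigma)$ for a nonzero multiple $a_\sigma$ of $\Im\Omega$. It is strictly nef on $M_v(\sigma)$ \cite[Thm.~21.25]{BLMNPS}.

\subsection{Generic stability conditions}

\begin{thm}\label{generic}
Let $0\ne b\in\La$ have square $2k-2\ge-2$, and let $\tau\in\Stab^\dagger(\mc D)$ be $b$-generic.
\begin{enumerate}
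\item $M_b(\tau)$ is nonempty. If $b^2=0$, it contains stable objects exactly when $b$ is primitive. It is then a K3 surface, and the universal family identifies $\mc D$ with a twisted derived category of this surface.
\item If $b^2>0$, then $M_b(\tau)$ is an integral projective symplectic variety of dimension $2k$, and $\theta$ induces a Hodge isometry $b^\perp\cong H^2(M_b(\tau),\Z)$. One has
\begin{equation}\label{fujiki}
\int_{M_b(\tau)}\theta(x)^{2k}=(2k-1)!!\,(x^2)^k ,
\end{equation}
and this formula also holds for primitive isotropic $b$.
\item Let $b^2>0$. If $b$ is primitive, $M_b(\tau)$ is a manifold of $K3^{[k]}$ type. If $b$ is of OG10 type, it has a symplectic resolution of OG10 type. Otherwise it is a factorial terminal irreducible symplectic variety with simply connected smooth locus. Outside the OG10 case, restriction to the smooth locus, which is the stable locus, is an isomorphism on $H^2(-,\Z)$.
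\item Two such spaces, with classes $b,b'$ of positive square and not of OG10 type, are deformation equivalent if and only if $b$ and $b'$ have the same square and divisibility. In this case an isometry $b^\perp\to b'^\perp$ is, up to sign, a locally trivial parallel transport operator if and only if it extends to the Mukai lattices.
\end{enumerate}
\end{thm}

\begin{proof}
For primitive classes see \cite{BM1,BLMNPS}, and for OG10 type see \cite{MZ,LPZ,GGO}. The other cases are \cite[Thms.~3.1, 4.6, 6.1 and 7.1]{Sac}. The proofs there connect $M_b(\tau)$ to a moduli space of sheaves by parallel transport operators which are compatible with $\theta$ and come from isometries of Mukai lattices. The statements on the fundamental group and on the quadratic form therefore follow from \cite{PR1,PR2}. This also reduces the last assertion to the computation of the monodromy group, which consists of the orientation preserving isometries acting as $\pm1$ on the discriminant group \cite{Mar,OPR}.
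\end{proof}

Semistability is a closed condition on $\sigma$. Hence (1) implies that \emph{every $a\in H_\sigma$ with $a^2\ge-2$ and $Z(a)>0$ is effective}. We use this fact throughout.

\subsection{Local structure}
Let $F=\bigoplus F_i^{\oplus m_i}$ be polystable of class $v$. Its Ext-quiver has $(v_i,v_j)$ edges between the vertices $i\ne j$, and $v_i^2/2+1$ loops at $i$. Let $\mu$ be the moment map on representations of the doubled quiver with dimension vector $\mathbf m=(m_i)$. For a dimension vector $\mathbf d$, write $[\mathbf d]=\sum d_iv_i$.

\begin{thm}\label{local}\leavevmode
\begin{enumerate}
\item \'Etale locally at $F$, the map from $\Mf_v(\sigma)$ to its good moduli space is isomorphic to the map from $[\mu^{-1}(0)/\Aut F]$ to $\mu^{-1}(0)\sslash\Aut F$. Stable objects correspond to simple representations, and $f$ corresponds to a variation of GIT quotient.
\item The reduced quotient $\mu^{-1}(0)\sslash\Aut F$ is normal.
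\item Suppose that $([\mathbf d],[\mathbf m-\mathbf d])\ge2$ whenever $0<\mathbf d<\mathbf m$. Then $\mu^{-1}(0)$ is an integral complete intersection whose general point is simple. The preimage in $\mu^{-1}(0)$ of a stratum of codimension $2c$ of the quotient has codimension at least $c$.
\end{enumerate}
\end{thm}

Part (1) is proved in \cite{AS,Dav}, and (2) in \cite{CB3}. Part (3) is \cite[Thms.~1.2 and 5.6]{CB1} together with \cite[Cor.~6.4]{CB3}. By (2), every $M_v(\sigma)$ is normal. Hence a bijective morphism onto it from a reduced proper space is an isomorphism.

We also recall the case of an affine Dynkin quiver with its minimal imaginary root $\delta$ as dimension vector \cite{Kro,KN}. The quotient is then the corresponding Kleinian singularity, and a generic variation of GIT is its minimal resolution. The exceptional curves are indexed by real roots $0<\mathbf d<\delta$ which form a basis modulo $\delta$. The line bundle of a character $\chi$ with $\chi(\delta)=0$ has degree $\pm\chi(\mathbf d)$ on the curve indexed by $\mathbf d$.

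\section{Stable classes and ampleness of $\ell_\sigma$}\label{stable}

The numerical conditions in this section are those of \cite[Thm.~5.7]{BM2}, where $H_\sigma$ has rank two and $v$ is primitive.

\begin{lemma}\label{one}\leavevmode
\begin{enumerate}
\item If $w$ is nef and isotropic, and $b$ is a stable class with $(b,w)=1$, then $b$ is spherical.
\item Let $v$ be nef with $v^2>0$. If some isotropic $w\in H_\sigma$ has $(v,w)=1$, then $w$ can be chosen nef.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau$ be $w$-generic and close to $\sigma$, and let $F_p$ be the objects parametrized by the K3 surface $M_w(\tau)$. Since $w$ is nef and isotropic, their $\sigma$-stable factors are orthogonal to $w$. So a stable object $E$ of class $b$ is not one of these factors. It follows that $R\Hom(F_p,E)$ is one-dimensional and sits in degree one, for every $p$. The equivalence of Theorem~\ref{generic}(1) takes $E$ to a shifted twisted line bundle, so $b^2=-2$.

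(2) Any such $w$ is effective. By the support property we can choose it with $Z(w)$ minimal. Suppose that $(w,s)<0$ for a stable spherical class $s$. The reflection $w'=w+(w,s)s$ lies in the same half of the light cone as $w$. Then $0<(v,w')\le1$ and $Z(w')<Z(w)$, a contradiction.
\end{proof}

\begin{prop}\label{criterion}
A class $v$ with $v^2>0$ is stable if and only if it is nef and no isotropic $w\in H_\sigma$ has $(v,w)=1$. An isotropic class is stable if and only if it is nef and primitive. In both cases $M_v$ is irreducible of dimension $v^2+2$, and
\begin{equation}\label{two}
(a,b)\ge2\quad\text{whenever $v=a+b$ with $a,b$ effective.}
\end{equation}
If $v^2>0$ and equality holds, then either one of $a,b$ is spherical and orthogonal to $v$, or one of them is isotropic and pairs to $2$ with $v$, or $a=b$ and $a^2=2$.
\end{prop}

\begin{proof}
The conditions are necessary by \eqref{ext}, Lemma~\ref{one}, Theorem~\ref{generic}(1) and the openness of stability. Assume that they hold, and write $(a,b)=(a,v)-a^2$.

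If $a^2<0$, then $(a,b)\ge2$, with equality only for $a^2=-2$ and $(a,v)=0$. This covers isotropic $v$, since then $(a,v)=0$ and $a$ is not proportional to $v$. Now let $v^2>0$. By symmetry we may assume $a^2,b^2\ge0$. If $a^2=0$, then $(a,b)=(a,v)$ is positive and different from $1$, and likewise if $b^2=0$. If both squares are positive, the Hodge index theorem gives $(a,b)\ge2$, with equality only for $a=b$ of square $2$.

This proves \eqref{two}. Theorem~\ref{local}(3) now applies at every point of $M_v$, so the stable locus is dense. This locus is open in the irreducible space $M_v(\tau)$, for a generic $\tau$ near $\sigma$.
\end{proof}

\begin{prop}\label{reduction}
Let $v$ be effective. Replace $v$ by $v-s$ as long as there is a stable spherical class $s$ with $(v,s)<0$. This process ends with a class $u$ which is zero or nef, and $M_v\cong M_u$. One of the following holds.
\begin{enumerate}
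\item $u=0$, and $M_v$ is a point.
\item $u=kw$ with $w$ stable and isotropic, and $M_v\cong\Sym^kM_w$.
\item $u^2=2k-2>0$, some stable isotropic $w$ has $(u,w)=1$, and $M_v\cong\Sym^kM_w$.
\item $u^2>0$ and $u$ is stable.
\end{enumerate}
In particular $M_v$ is irreducible, of dimension at least $v^2+2$.
\end{prop}

\begin{proof}
If $(v,s)<0$, then by \eqref{ext} the stable object $S$ of class $s$ is a summand of every polystable object of class $v$. Hence adding $S$ is a bijection $M_{v-s}\to M_v$. The process ends because objects have finite length. It does not decrease the square, so the last assertion will follow from the others.

Suppose that $u=kw$ with $w$ primitive and isotropic. Then $w$ is stable, by Proposition~\ref{criterion}. The factors of a polystable object of class $u$ lie in $w^\perp\cap H_\sigma$, which is negative semidefinite with radical $\Z w$. So each of them has class $w$ or is spherical. The connected components of the Ext-quiver give mutually orthogonal classes with isotropic sum, and hence each gives a multiple of $w$. A component with spherical vertices is therefore an affine Dynkin diagram, with a multiple of $\delta$ as dimension vector. The polystable object with multiplicities $\delta$ deforms to a stable object, by Theorem~\ref{local}, so it has class $w$. Thus our object is a sum of $k$ polystable objects of class $w$, in a unique way. This gives (2).

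By Proposition~\ref{criterion} and Lemma~\ref{one}, it remains to treat the case in which $u^2=2k-2>0$ and $(u,w)=1$ for a nef isotropic $w$. A polystable object of class $u$ has exactly one factor not orthogonal to $w$. Its class $c$ has $(c,w)=1$, so it is spherical. Let $R'$ be the finite root system of spherical classes in $H_\sigma$ orthogonal to $c$ and $w$. Every spherical class in $H_\sigma\cap w^\perp$ lies in $R'+\Z w$. Hence $u=c+jw+y$ with $j\in\Z$ and $y\in\Z R'$.

Let $r\in R'$ be effective. An effective class orthogonal to $w$ has no factor of class $c$, so it pairs nonnegatively with $c$. Thus $r-w$ is not effective, and so $w-r$ is. As $u$ is nef, we get $0\le(y,r)=(u,r)\le1$. A minuscule weight which lies in the root lattice is zero, so $y=0$. Then $j=k$ and $c=u-kw$. Adding the stable object of class $c$ is therefore a bijection $M_{kw}\to M_u$.
\end{proof}

\emph{From now on $v$ is a stable class with $v^2=2n-2>0$, and $X=M_v(\sigma)$.} We fix a $v$-generic $\tau$ near $\sigma$ and put $M=M_v(\tau)$, so that $f:M\to X$ is birational. We let $\wt M$ be the symplectic resolution of $M$ in the OG10 case, and $\wt M=M$ otherwise.

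\begin{rem}\label{lattice}
The lattice $H$ is the saturation of the span of $v$ and of the classes $a\in H_\sigma$ with $a^2\ge-2$ and $0\le(a,v)\le v^2/2$. Indeed, for such an $a\ne0$ both $a$ and $v-a$ are effective, after a possible change of sign when $(a,v)=0$. Conversely, $\sum m_i(v_i,v)=v^2$ for a polystable object. So at most one of its factors has $(v_i,v)>v^2/2$, and that factor lies in the span of $v$ and the others.

In particular $R$ and $\Delta$ can be computed in $H_\sigma$. The stable factors of an effective class orthogonal to $v$ are orthogonal to $v$, and hence spherical. So the stable classes in $R$ form a system of simple roots.
\end{rem}

\begin{prop}\label{ample}
The space $X$ is a projective symplectic variety, and $\ell_\sigma$ is ample.
\end{prop}

\begin{proof}
Suppose first that $a_\sigma$ is rational. Then $f^*\ell_\sigma$ is nef, and it is big by \eqref{fujiki}. So it is semiample by the base-point-free theorem. Since $\ell_\sigma$ is strictly nef, the resulting contraction has the same fibers as $f$. As $X$ is normal, it is the target of this contraction, and $\ell_\sigma$ is ample. In general, a small perturbation of $\Im\Omega$ inside $H^\perp$ does not change the moduli space. So $\ell_\sigma$ is a convex combination of ample rational classes.

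By \eqref{codim} below, $X\setminus X^s$ has codimension at least two. Hence the symplectic form of $M$ induces one on the smooth locus of $X$, and this form extends to a resolution.
\end{proof}

\section{The singularities in codimension two}\label{codimtwo}

We stratify $X$ by the classes $v_i$ and the multiplicities $m_i$ of the distinct stable factors. A stratum is irreducible of dimension $\sum(v_i^2+2)$. Since $v^2=\sum m_i(v,v_i)$, a stratum other than $X^s$ has codimension
\begin{equation}\label{codim}
2+\sum_i\Big[(m_i-1)(v,v_i)+(v_i,v-v_i)-2\Big].
\end{equation}
Each bracket is nonnegative, by \eqref{two}.

Fix an ample line bundle $\ell=\theta(a)$ on $X$, with $a\in H^\perp\cap\La$. For a subvariety $V\subset X$ of dimension $2k$, define
\[
\vol(V)=\frac{\ell^{2k}\cdot \overline V}{(2k-1)!!\,(a^2)^k}.
\]
By \eqref{fujiki}, $\vol(X)=1$. The first assertion of the next lemma is analogous to the description of codimension two leaves of quiver varieties by Bellamy and Schedler \cite{BS}.

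\begin{lemma}\label{types}
Let $V$ be a stratum of codimension two. After its loops are removed, the Ext-quiver of $V$ is an affine Dynkin diagram, and $\mathbf m=\delta$. Along $V$, the variety $X$ is locally the product of a smooth germ and the corresponding Kleinian singularity $\mathbb C^2/\Gamma_V$. The non-spherical factors have multiplicity one, the spherical ones lie in $R$, and one of the following holds.
\begin{enumerate}
\item[(I)] There is one non-spherical factor, of class $b$ with $b^2=v^2-2$. The other factors are the simple roots of a connected component of $R$. We have $\vol(V)=1$.
\item[(II)] $n\ge3$, and there are just two factors, of classes $w$ and $b=v-w$, with $w^2=0$ and $(v,w)=2$. We have $\vol(V)=n-1$.
\item[(III)] $3\le n\le5$, and there are $n-1$ non-spherical factors, all of the same isotropic class $w$, with $(v,w)=2$. We have $\vol(V)=1$.
\item[(IV)] $v=2v_0$ is of OG10 type, and there are two factors of class $v_0$. We have $\vol(V)=3$.
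\end{enumerate}
In particular $\vol(V)\le n-1$.
\end{lemma}

\begin{proof}
All brackets in \eqref{codim} vanish. So $(v,v_i)=v_i^2+2$ for every $i$, and $m_i=1$ unless $v_i\in R$. It follows that
\[
\sum_{j\ne i}m_j(v_i,v_j)=2m_i\quad\text{for all }i.
\]
The quiver is connected by \eqref{two}. Without its loops it is therefore an affine Dynkin diagram, and $\mathbf m$ is a multiple of $\delta$. Since $v^2>0$, some factor is not spherical, so $\mathbf m=\delta$. The loops sit at vertices of dimension one, so they contribute a smooth factor.

Suppose there is only one non-spherical factor $b$. Then $v-b$ is the highest root of the finite diagram formed by the other factors. Since $b$ is nef, no other simple root of $R$ is adjacent to this diagram. This is case (I).

By the Hodge index theorem and Lemma~\ref{one}(1), two non-spherical stable classes never pair to $1$, and they are orthogonal only if they are equal and isotropic. If two non-spherical factors pair to at least $2$, the diagram is $\wt A_1$. By Proposition~\ref{criterion} we are then in case (II) or (IV). Otherwise all non-spherical factors have the same isotropic class $w$. There are $n-1$ of them, because $(v,w)=2$. They have a common neighbor in the diagram, so there are at most four.

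Let $b_j$ be the classes of the non-spherical factors, with $b_j^2+2=2k_j$. The direct sum map $\prod M_{b_j}\to\overline V$ pulls $\ell$ back to $\boxtimes_j\theta(a)$. Its degree $d$ is the number of permutations of these factors which preserve their classes. Formula \eqref{fujiki} gives $\vol(V)=(n-1)!/(d\prod k_j!)$, which yields the stated values.
\end{proof}

\begin{lemma}\label{count}\leavevmode
\begin{enumerate}
\item If $\Delta\ne\emptyset$, there is a stratum of codimension two. If $n=2$, the strata of codimension two correspond bijectively to the components of $R$.
\item At most one stratum is of type \textup{(II)} or \textup{(III)}.
\item A stratum of type \textup{(III)} shares no spherical factor with a stratum of type \textup{(I)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\in R$ be effective. By Proposition~\ref{reduction}, the image of the finite map $M_s\times M_{v-s}\to X$ has dimension at least $2n-2$. The same holds for $M_w\times M_{v-w}\to X$, if $n\ge3$ and $w$ is isotropic with $(v,w)=2$. For $n=2$ we have $\Delta=R$, and only type (I) occurs. A stratum of type (I) is determined by its component of $R$.

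(2) Such a stratum has a stable isotropic factor $w$ with $(v,w)=2$. Its closure is the image of the irreducible space $M_w\times M_{v-w}$, so it is determined by $w$. If $w'\ne w$ is a second such class, then $(w,w')\ge2$. The Hodge index theorem gives
\[
16=(v,w+w')^2\ge v^2\,(w+w')^2\ge4v^2\ge16 .
\]
Hence $v=w+w'$, and the two classes give the same stratum.

(3) The diagram of type (III) is connected. If it shared a vertex with a stratum of type (I), the corresponding component of $R$ would contain a simple root pairing positively with $w$. The non-spherical factor $b$ of the latter stratum would then have $(b,w)\le1$. This is impossible, since $b$ is stable and $b^2=v^2-2>0$.
\end{proof}

\begin{prop}\label{divisors}
Suppose that $v$ is not of OG10 type, and identify $H^2(M,\Z)$ with $v^\perp$. The classes of the prime $f$-exceptional divisors lie in $\pm\Delta$, and they span $\Z\Delta$.
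\end{prop}

\begin{proof}
Let $D$ be such a divisor. The symplectic form $\omega$ has generic rank $2n-2$ on $D$, and it is generically pulled back from $f(D)$. So $D$ dominates a stratum $V$ of codimension two. Since $M$ is terminal, $f$ is the minimal resolution along $V$. A general fiber of $D\to\overline V$ is a monodromy orbit of exceptional curves, and these curves are numerically equivalent.

We claim that they are disjoint. A diagram automorphism can exchange adjacent vertices only in type $A_{2k}$. This type does not occur in case (II). Nor does it occur in case (III), where two vertices of the affine diagram have the same neighbors. In case (I) the curves have linearly independent classes, by the degree formula recalled after Theorem~\ref{local}. This proves the claim. So any one of these curves, say $C$, has $D\cdot C=-2$.

Let $0<\mathbf d<\delta$ be the real root indexing $C$, and put $c=[\mathbf d]$. Then $\theta(x)\cdot C=\pm(x,c)$. Also $(c,v-c)=2$, because loops at vertices of dimension one do not contribute to this pairing. By Proposition~\ref{criterion}, after possibly replacing $c$ by $v-c$, either $c\in R$, or $c$ is isotropic with $(v,c)=2$.

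The number $([D],x)$ is a constant multiple of $\int_D\theta(x)(\omega\bar\omega)^{n-1}$, and therefore of $\theta(x)\cdot C$. So $[D]$ is proportional to the projection of $c$ to $v^\perp$. The equation $D\cdot C=-2$ now gives $[D]=\pm c$ in the first case, and $[D]=\pm(v-\frac{v^2}2c)$ in the second.

The span of the exceptional divisors is the kernel of $\theta:v^\perp\to H^2(X^s,\Z)$. Let $e\in\Delta$, and choose $\sigma'$ near $\sigma$ such that $H_{\sigma'}$ is the saturation of $\Z v+\Z e$. Up to sign, $e$ is the only element of the set $\Delta$ attached to $\sigma'$. Indeed, suppose that $v-\frac{v^2}2w=js$ with $s$ spherical. Pairing with $w$ shows that $j$ divides $2$, and $j=\pm2$ gives the OG10 class $v=4w\pm2s$.

By Lemma~\ref{count}(1) and the first part of the proof, applied to $\sigma'$, the class $\theta(e)$ vanishes on $M_v^s(\sigma')$. This space contains $X^s$.
\end{proof}

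\section{Moduli spaces as irreducible symplectic varieties}\label{isv}

\subsection{Quasi-\'etale covers}
We call an automorphism of finite order a \emph{reflection} if its fixed locus has a component of codimension two. The following is a standard consequence of the decomposition theorem.

\begin{lemma}\label{covers}
If $X$ is not irreducible symplectic, then it is a quasi-\'etale quotient $W/G$, where $G$ is generated by reflections, and either $W$ is an abelian variety, or $W=S^n$ for an irreducible symplectic surface $S$. In the second case $G$ permutes the factors transitively.
\end{lemma}

\begin{proof}
By \cite{HP} there is a quasi-\'etale cover $W=A\times\prod Y_i$ of $X$, with $A$ abelian and the $Y_i$ irreducible symplectic. By \cite[Thm.~1.5]{GKP} we may assume that all quasi-\'etale covers of $Y_i$ are \'etale. They are then trivial, because they have the same holomorphic Euler characteristic as $Y_i$. Passing to the Galois closure now only changes $A$, so we may write $X=W/G$. By uniqueness of the decomposition, $G$ preserves the abelian factor and permutes the $Y_i$.

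Each orbit of factors contributes an invariant two-form, while $X$ has only one reflexive two-form up to scalars. So $W=A$, or $W=Y^k$ with $G$ transitive on the factors. If $k=1$, then $X$ is irreducible symplectic.

Let $G'\subset G$ be the subgroup generated by the reflections. The cover $W/G'\to X$ is \'etale outside a closed set of codimension at least three. As in the proof of Proposition~\ref{divisors}, the preimage of this set in $\wt M$ contains no divisor. By purity we obtain an \'etale cover of the smooth locus of $\wt M$. This locus is simply connected, so $G'=G$.

If $k\ge2$, some reflection must move a factor. Its fixed locus has codimension at least $\dim Y$, so $Y$ is a surface.
\end{proof}

\subsection{Products of surfaces}

\begin{prop}\label{noproduct}
If $n\ge3$, the case $W=S^n$ of Lemma~\ref{covers} does not occur.
\end{prop}

\begin{proof}
Up to the order of the factors, a reflection has the form $(g,1,\dots,1)$ or $(g,g^{-1},1,\dots,1)\circ(12)$. Choose reflections in $G$ whose transpositions form a tree on $\{1,\dots,n\}$, and use them to identify the factors. Then $\mathfrak S_n\subset G$. Let
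\[
K=\{g\in\Aut(S):(g,g^{-1},1,\dots,1)\in G\}.
\]
The identity $(g,1,g^{-1})(g',g'^{-1},1)(1,g^{-1},g)=(gg',(gg')^{-1},1)$ shows that the finite set $K$ is a group. Every reflection of $G$ lies in $K^n\rtimes\mathfrak S_n$. Hence so does $G$, and $|G|\le n!\,|K|^n$.

The pullback of $\ell$ to $S^n$ is $\sum p_i^*h$, for a $K$-invariant ample class $h$. Put $y=h^2/a^2$. The equality $\vol(X)=1$ says that $|G|=n!\,y^n$. Thus $y\le|K|$.

Consider the $\binom n2|K|$ subvarieties $\{x_j=gx_i\}$ of $S^n$, where $i<j$ and $g\in K$. They form a single $G$-orbit, because $(1,g,g^{-1},1,\dots,1)\in G$. Their general points have stabilizers of order two. So their common image is the closure of a stratum $V$ of codimension two. Each of them has degree $4\,(n-1)!\,(2n-3)!!\,(h^2)^{n-1}$. Therefore
\[
\vol(V)=\frac{2}{|G|}\binom n2|K|\cdot4\,(n-1)!\,y^{n-1}
=4(n-1)\frac{|K|}{y}\ge4(n-1).
\]
This contradicts Lemma~\ref{types}.
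\end{proof}

\subsection{Abelian varieties}

\begin{prop}\label{notorus}
The variety $X$ has a quasi-\'etale cover by an abelian variety if and only if $n=2$ and $R=20A_1$.
\end{prop}

\begin{proof}
Suppose first that $\wt M$ is smooth. By \cite{EGL,RO}, in both the $K3^{[n]}$ and the OG10 case,
\begin{equation}\label{RR}
\chi(\wt M,L)=\binom{q(L)/2+n+1}{n},
\end{equation}
where $q$ is the Beauville--Bogomolov form. The coefficient of $q^{n-1}$ gives
\[
c_2(\wt M)\cdot\ell^{2n-2}=(6n+18)\,(2n-3)!!\,(a^2)^{n-1}.
\]
Restrict the tangent bundle to the preimage of a general complete intersection surface in $X$. At a Kleinian singularity $\mathbb C^2/\Gamma$ of rank $r$, the Euler number of the resolution exceeds the orbifold Euler number by $r+1-1/|\Gamma|$. So the orbifold second Chern class of $X$ satisfies
\begin{equation}\label{c2}
\frac{\hat c_2(X)\cdot\ell^{2n-2}}{(2n-3)!!\,(a^2)^{n-1}}
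=6n+18-\sum_V\vol(V)\Big(r_V+1-\frac1{|\Gamma_V|}\Big),
\end{equation}
where $V$ runs over the strata of codimension two and $r_V$ is the rank of the singularity along $V$. By the theorem of Lu and Taji \cite{LT}, this number vanishes if and only if $X$ has a quasi-\'etale cover by an abelian variety.

We estimate the terms of the sum.
\begin{itemize}
\item A stratum of type (I) contributes at most $\frac32r_V$, with equality only for $A_1$.
\item A stratum of type (II) contributes $\frac32(n-1)$.
\item A stratum of type (III) with $t$ spherical factors contributes less than $t+4$.
\item The stratum of type (IV), which requires $n=5$, contributes $\frac92$.
\end{itemize}
The rank of $R$ is at most $20$. For $n=2$, Lemma~\ref{count} shows that the sum is at most $30$, with equality exactly when $R=20A_1$. For $n\ge3$, the same lemma bounds the total contribution of types (I)--(III) by $30+\max\{4,\frac32(n-1)\}$. This is less than $6n+18$, and it remains so after adding $\frac92$ when $n=5$.

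If $\wt M$ is singular, then $v^2\ge16$, and we use induction on $v^2$. Suppose that $X=A/G$ as in Lemma~\ref{covers}. Let $A'$ be a component of the fixed locus of a reflection. It is a symplectic torus, and its image is the closure of a stratum $V$ of type (I) or (II). The normalization of $\overline V$ is $M_b$ or $M_b\times M_w$, where $b$ is stable and $12\le b^2<v^2$.

This normalization is also the quotient of $A'$ by a finite group of symplectic automorphisms, so $A'$ is a quasi-\'etale cover of it. Restricting to a general copy of $M_b$, we obtain a quasi-\'etale cover of $M_b$ with nonzero one-forms. But $M_b$ is irreducible symplectic, by the induction hypothesis, Lemma~\ref{covers} and Proposition~\ref{noproduct}. This is a contradiction.
\end{proof}

\subsection{Fourfolds}
Let $n=2$. Then $M$ is of $K3^{[2]}$ type and $\Delta=R$. By Proposition~\ref{divisors}, the classes $d_i$ of the exceptional divisors $D_i$ are roots which span $\Z R$. They are linearly independent, and $(d_i,d_j)\ge0$ for $i\ne j$. So they form a system of simple roots of $R$.

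Since $M$ is simply connected, the connected quasi-\'etale double covers $X_I\to X$ correspond to the nonempty sets of indices $I$ with $\sum_{i\in I}d_i\in2\Lambda$. For such a set, each $i\in I$ has an even number of neighbors in $I$. The Dynkin diagram is a forest, so the $d_i$ with $i\in I$ are pairwise orthogonal. As $\Lambda$ is even, $4$ divides $|I|$. Moreover $|I|\ne4$, since half the sum of four simple roots is not a root.

\begin{lemma}\label{chi}
We have $\chi(\mc O_{X_I})=3+\binom{3-|I|/4}{2}$, where $\binom x2=x(x-1)/2$.
\end{lemma}

\begin{proof}
Put $B=-\frac12\sum_{i\in I}d_i\in\Pic(M)$. The double cover of $M$ branched along $\sum_{i\in I}D_i$ is normal, and $X_I$ is the Stein factorization of its map to $X$. So the direct image of $\mc O_{X_I}$ is $\mc O_X\oplus f_*\mc O(B)$. The higher direct images of $\mc O(B)$ need not vanish, so we first modify $B$ and $M$.

For any $s\in R$, orthogonal projection gives $\sum_{i\in I}(s,d_i)^2\le4$. Hence $|(B,s)|\le1$, since otherwise $\pm s$ would be half the sum of four of the $d_i$. This property of $B$ is invariant under the Weyl group.

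Suppose that $(B,d_j)=-1$ for some $j$. Then $B$ has degree $-1$ on the contracted curves which cover $D_j$. So $f_*\mc O(B)=f_*\mc O(B-d_j)$, and $B-d_j$ is the reflection of $B$ in $d_j$. After finitely many such steps we reach a class $B'$ with the same direct image and the same square, and with $(B',d_j)\ge0$ for all $j$.

Run the $B'$-minimal model program over $X$ \cite{BCHM}. By the last inequalities it contracts no divisor. It ends with a model $f':M'\to X$, obtained from $M$ by flops, on which $B'$ is relatively nef. The variety $M'$ is again smooth of $K3^{[2]}$ type \cite{Nam2}, and the direct image of $B'$ is unchanged. The higher direct images now vanish by the Kawamata--Viehweg theorem. Since $B'^2=-|I|/2$ and $\chi(\mc O_X)=3$, the lemma follows from \eqref{RR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Proposition~\ref{ample}. For $n\ge3$, the variety $X$ is irreducible symplectic by Lemma~\ref{covers} and Propositions~\ref{noproduct} and~\ref{notorus}.

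Let $n=2$. An even sixteen $I$ gives $\chi(\mc O_{X_I})=4$, by Lemma~\ref{chi}. Every quasi-\'etale cover of an irreducible symplectic fourfold has $\chi(\mc O)=3$, so $X$ is not irreducible symplectic.

Conversely, suppose that $X$ is not irreducible symplectic. If $X=S^2/G$, let $G_0$ be the subgroup of index two which preserves each factor. It fixes the symplectic forms of both factors, so the double cover $S^2/G_0$ has $\chi(\mc O)=4$. By Lemma~\ref{chi}, the corresponding set $I$ has $4$ or $16$ elements. The first value was excluded above.

If instead $X$ is covered by an abelian variety, then $R=20A_1$. The lattice $H$ has rank $21$, and it is an overlattice of $\Z v\oplus\Z R$, of index $2^k$ say. Its discriminant group is $(\Z/2)^{21-2k}$. This is also the discriminant group of the rank three lattice $H^\perp$, so $k\ge9$. The sets $I$ with $\sum_{i\in I}d_i\in2\Lambda$ therefore form a binary linear code $\mc C\subset\mathbb F_2^{20}$ with at least $2^8$ words. Orthogonality of characters gives
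\[
\sum_{I\in\mc C}(20-2|I|)^2=\sum_{i,j}\sum_{c\in\mc C}(-1)^{c_i+c_j}\ge20\,|\mc C|.
\]
If there were no even sixteen, all weights would lie in $\{0,8,12,20\}$. The left side would then be at most $800+16(|\mc C|-2)$, forcing $|\mc C|\le192$. So an even sixteen exists.

Proposition~\ref{notorus} distinguishes the two kinds of cover. Both occur, by Examples~\ref{kummer} and~\ref{golay} below.
\end{proof}

\begin{cor}\label{all}
Let $v$ be any effective class, and let $u$ be as in Proposition~\ref{reduction}. Assume that $M_v(\sigma)$ is not a point. Then it is an irreducible symplectic variety exactly in the following cases:
\begin{enumerate}
\item $u$ is stable and $u^2\ge4$;
\item $u$ is stable, $u^2=2$, and the roots of $H_\sigma\cap u^\perp$ contain no even sixteen;
\item $u$ is primitive and isotropic, and the surface $M_u$ is not a quasi-\'etale quotient of a torus.
\end{enumerate}
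In particular, a moduli space of dimension at least six is either irreducible symplectic or a symmetric power of a K3 surface with rational double points.
\end{cor}

\begin{proof}
For stable isotropic $w$, the surface $M_w$ is a birational contraction of a K3 surface. For $k\ge2$, the map $M_w^k\to\Sym^kM_w$ is quasi-\'etale. Now apply Proposition~\ref{reduction}, Theorem~\ref{A}, and the decomposition theorem for surfaces.
\end{proof}

\section{Second integral cohomology and factoriality}\label{cohomology}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\pi:\Mf_v(\sigma)\to X$ be the good moduli space. The local models of Theorem~\ref{local} are cones, which retract equivariantly to the origin. So $R^1\pi_*\Z=0$, and the stalk of $R^2\pi_*\Z$ at a polystable object $F$ is the character group of $\Aut(F)$. By the Leray spectral sequence, for $x\in H^\perp$ the class $\theta(x)$ descends uniquely to $H^2(X,\Z)$. The map $f^*$ is injective on $H^2(X,\Z)$, because $X$ and $M$ have rational singularities. We thus have inclusions
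\[
H^\perp\subset H^2(X,\Z)\subset H^2(M,\Z)=v^\perp .
\]
The lattice $H^\perp$ is primitive, and $v^\perp_\Q=H^\perp_\Q\oplus N_\Q$. So it is enough to show that a class $x\in N\cap H^2(X,\Z)$ is zero.

The algebraic line bundle $\theta(x)$ on $M$ is numerically trivial over $X$. After replacing $x$ by a multiple, it is the pullback of a line bundle $L$ on $X$, by the base-point-free theorem. Let $X^\circ$ be the union of the strata of codimension at most two. Along a stratum of codimension two, $\theta(x)$ has degree zero on every exceptional curve of the minimal resolution. By the degree formula after Theorem~\ref{local}, its character is trivial there. Hence the line bundle $\theta(x)$ on the stack descends to $X^\circ$, where it agrees with $L$.

By Theorem~\ref{local}(3), the stack is Cohen--Macaulay, and the complement of $\pi^{-1}(X^\circ)$ has codimension at least two. So $\theta(x)\cong\pi^*L$ on the whole stack. All stabilizers then act trivially on $\theta(x)$, which means that $x$ is orthogonal to every stable factor. Thus $x\in H^\perp\cap N=0$.

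Now assume that $v$ is not of OG10 type. A symplectic variety is terminal exactly when its singular locus has codimension at least four \cite{Nam1}. By Lemmas~\ref{types} and~\ref{count}(1), this happens exactly when $\Delta=\emptyset$.

For $x\in H^\perp\cap\La$ the line bundle $\theta(x)$ descends to $X$, and $\Pic(X)$ embeds in $\Pic(M)=v^\perp\cap\La$. This gives the formula for $\Pic(X)$. Since $M$ is factorial, $\Cl(X)$ is the quotient of $\Pic(M)$ by the exceptional divisors. We conclude by Proposition~\ref{divisors}.
\end{proof}

In particular, outside the OG10 case $X$ is both $\Q$-factorial and terminal only if $H$ has rank one. This is a converse to \cite[Thm.~4.6]{Sac}.

\section{Deformation classes and examples}\label{deformation}

All deformations are through compact K\"ahler spaces. The use of ergodicity in the next proof follows Verbitsky \cite{Ver2} and Bakker--Lehn \cite{BL1,BL2}.

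\begin{proof}[Proof of Theorem~\ref{C}]
Let $M\to X$ and $M'\to X'$ be given by generic nearby stability conditions.

Suppose that $X$ and $X'$ are joined by a locally trivial family. Local vector fields on $X$ lift to the minimal resolution over $X^\circ$. They then lift to $M$, because the complement of $f^{-1}(X^\circ)$ has codimension at least two. So along a path in the base, the local trivializations of the family lift and glue to a locally trivial deformation of $M\to X$; compare \cite[\S2]{BGL}. It ends with a $\Q$-factorial terminalization of $X'$, which is birational to $M'$ over $X'$. Such a birational map induces a parallel transport operator \cite[Prop.~5.12 and Rem.~5.13]{Sac}.

We obtain a parallel transport operator $v^\perp\to v'^\perp$, which takes $H^\perp$ to $H'^\perp$ by Theorem~\ref{B}. By Theorem~\ref{generic}(4), it extends to an isometry $g:\Lambda\to\Lambda'$ with $g(v)=\pm v'$. One of $\pm g$ has the required properties.

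Conversely, identify the two triples by the given isometry. The lattice $H^\perp$ has signature $(3,k)$, where $k=b_2(X)-3\ge1$. Let $P$ be its period domain. The small locally trivial deformations of $X$ and $X'$ are parametrized by nonempty open subsets $U,U'\subset P$, and they lift to deformations of $M$ and $M'$ on which $N$ stays algebraic \cite[\S5]{BL2}.

The isometries of $H^\perp$ which extend by the identity on $H$ form an arithmetic group. The stabilizer in $SO(3,k)$ of a point of $P$ is not compact. By Moore's theorem this arithmetic group acts ergodically on $P$, so one of its elements $\gamma$ satisfies $\gamma U\cap U'\ne\emptyset$. Take a very general point of this intersection, and let $M_t\to X_t$ and $M'_t\to X'_t$ be the corresponding deformations.

By Theorem~\ref{generic}(4), one of $\pm\gamma$ is a parallel transport operator $H^2(M_t,\Z)\to H^2(M'_t,\Z)$. It preserves the Hodge structures. By the global Torelli theorem (\cite{Ver1}, \cite[Thm.~1.1]{BL2}), $M_t$ and $M'_t$ are bimeromorphic. Hence so are $X_t$ and $X'_t$.

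These two spaces contain no curves, since they are K\"ahler and have no nonzero rational Hodge class in $H^2$. A positive-dimensional fiber of either projection from the graph of the bimeromorphic map would be Moishezon, and would therefore contain a curve. So both projections are finite, and $X_t\cong X'_t$.
\end{proof}

Together with Remark~\ref{lattice}, the next proposition determines which triples occur.

\begin{prop}\label{existence}
Let $\Lambda$ be an even unimodular lattice of signature $(4,20)$, let $H\subset\Lambda$ be a primitive hyperbolic sublattice, and let $v\in H$ have positive square. Suppose that no isotropic $w\in H$ has $(v,w)=1$. Then there are a twisted K3 surface with Mukai lattice $\Lambda$ and a stability condition $\sigma\in\Stab^\dagger$ such that $H_\sigma=H$ and $v$ is a stable class.
\end{prop}

\begin{proof}
Choose a Hodge structure of K3 type on $\Lambda$ whose algebraic part contains $H$, has signature $(2,\rho)$ and has rank at least five. Then $\La$ contains an isotropic vector, so this Hodge structure belongs to a projective twisted K3 surface \cite[\S2]{Huy}.

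Choose a positive vector $y\in\La\otimes\R$ with $y^\perp\cap\La=H$. Choose $x\in H_\R$ close to $v$ and not orthogonal to any spherical class of $H$. By the covering theorem of \cite{Bri,HMS}, one of $x\pm iy$ is the central charge of some $\sigma\in\Stab^\dagger$. The spherical walls are locally finite in the positive cone of $H$, so $(s,x)>0$ implies $(s,v)\ge0$ for all spherical $s\in H$. Thus $v$ is nef, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{example}\label{kummer}
Let $K$ be the Kummer lattice, that is, the saturation in $H^2$ of the span of the sixteen exceptional curves of a Kummer surface. Its root system is $16A_1$, and the sum of the sixteen curves is divisible by two \cite{Nik}. Take $v=(1,0,-1)$ and $H=\Z v\oplus K$. Since $(v,H)\subset2\Z$, Proposition~\ref{existence} applies. The resulting moduli space has a dense stable locus, and it is a quasi-\'etale quotient of the square of a surface.
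\end{example}

\begin{example}\label{golay}
Consider the negative definite Niemeier lattice with root system $24A_1$, whose glue code is the Golay code. Let $N$ be the orthogonal complement of four simple roots $r_1,\dots,r_4$. Let $p_1,\dots,p_4$ be the standard basis of $\langle2\rangle^{\oplus4}$. The assignment $\frac12p_i\mapsto\frac12\sum_{j\ne i}r_j$ is an isometry of discriminant forms. So $N$ and $\langle2\rangle^{\oplus4}$ glue to an even unimodular lattice of signature $(4,20)$.

Let $v=p_1$, and let $H$ be the saturation of $\Z v\oplus N$. A class $w\in H$ with $(v,w)=1$ has the form $\frac12v+y$. Since Golay words have weight at least eight, at least five coordinates of $y$ in the basis of simple roots lie in $\frac12+\Z$. Hence $w^2\le\frac12-\frac52<0$, and Proposition~\ref{existence} applies. Here $R=20A_1$, so the moduli space is a quasi-\'etale quotient of an abelian fourfold.
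\end{example}

\end{document}
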